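\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\bv}[1]{\mathbf{#1}}
\begin{document}
\title{Pomeron flux and unitarity in diffraction at asymptotic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the high-energy limit of the pomeron flux given by all non-enhanced corrections to the triple-pomeron diagram, including its normalization and its dependence on $t$. For large gaps and masses the $t$-distribution tends to an elementary function of $\alpha'|t|/\Delta$ and does not shrink. Contrary to an earlier conclusion, these corrections do not restore unitarity: the diffraction probability at the edge of the black disk grows as $\sqrt{\ln s}$. This holds for a general class of multi-pomeron vertices. Fully screened chains with $V$ vertices grow as $(\ln s)^{1+V/2}$ and exceed the total cross section for $V\ge3$. If the pomeron is damped by a factor $(\ln s)^{1-\eta}$, the single diffraction probability stays bounded exactly when $\eta>3/2$.
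\end{abstract}

\section{Introduction}

A pomeron with trajectory $\alpha(t)=1+\Delta+\alpha't$ and $\Delta>0$ accounts for total and elastic cross sections \cite{DL}, and eikonalization keeps the elastic amplitude unitary at every energy. Single diffraction is more difficult. Up to logarithms the triple-pomeron diagram grows as $s^{2\Delta}$, much faster than the data.

One remedy is to renormalize the pomeron flux $K\xi^{1-2\alpha(t)}$, where $\xi=M^2/s$, by letting $K$ depend on the kinematics \cite{flux}. This describes the data but leaves the form of $K$ unexplained.

Another remedy is screening. Rescattering of the incoming hadrons \cite{GLM} is not enough, since a power of $M^2$ survives in single and in multi-gap diffraction \cite{MS,MT}. Martynov and Struminsky \cite{MS} therefore eikonalized the three legs of the diagram as well. By an approximate evaluation they found $\sigma_{SD}\propto\ln^{3/2}s$ and the mass spectrum $[\ln M^2\ln(s/M^2)]^{-1/2}$. Since $\sigma_{SD}/\sigma_{tot}\to0$, they concluded that unitarity is restored. Abramovsky, Dmitriev and Shneider \cite{ADS} wrote the quasi-eikonal version as a fivefold series and extracted a factor $K(s)$ numerically from a fit to Tevatron data. Kaidalov and Poghosyan \cite{KP} added double diffraction and fitted data from fixed-target to Tevatron energies.

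The exponent $3/2$ and the shape of the mass spectrum thus belong to Ref.~\cite{MS}. We go beyond these works in three ways. We prove an asymptotic formula with the exact coefficient and the full $t$-distribution, and obtain the limit of $K$ at fixed $\xi$ and $t$. We show that the model violates unitarity for all values of its parameters. We also find the precise logarithmic damping of the pomeron that removes this violation.

We then consider a chain model with any number of gaps and general vertices. For central exclusive production, Khoze, Martin and Ryskin \cite{KMR} argued that the Finkelstein--Kajantie problem \cite{FK} disappears because the disks of two adjacent rapidity intervals, taken together, are smaller than the disk of the whole interval. We use the same geometry and prove that it does not suffice for high-mass showers, even with screening between every pair of vertices.

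\section{Quasi-eikonal model}

Consider $a+h\to a+X$. Put $Y=\ln s$, $y=\ln M^2$, $t=-q^2$, and $y_0=Y$, $y_1=Y-y$, $y_2=y$. The eikonals of the whole interval, of the gap and of the shower are
\begin{equation}\label{chi}
\chi_j(\bv b)=\frac{\beta_j}{\lambda_j^{\eta}}\exp\Big(\Delta y_j-\frac{b^2}{4\lambda_j}\Big),\qquad
\Gamma_j=1-e^{-\chi_j},\qquad j=0,1,2,
\end{equation}
where
\[
\lambda_0=R_a^2+R_h^2+\alpha'y_0,\quad
\lambda_1=R_a^2+R_\pi^2+\alpha'y_1,\quad
\lambda_2=R_h^2+R_\pi^2+\alpha'y_2 .
\]
The model of Ref.~\cite{ADS} has $\eta=1$ and
\[
8\pi\beta_0=g_ac_ag_hc_h,\qquad 8\pi\beta_1=g_ac_ag_\pi c_\pi,\qquad 8\pi\beta_2=g_hc_hg_\pi c_\pi ,
\]
with pomeron couplings $g_i$ and shower coefficients $c_i$. We allow any $\eta\ge1$ and any positive $\Delta,\alpha',\beta_j,R_a,R_h$.

The sum of the non-enhanced diagrams is
\begin{equation}\label{model}
\frac{d\sigma}{dy\,dt}=\frac{G}{4\pi}\int d^2x\,\Gamma_2(\bv x)
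\Big|\int d^2b\,e^{i\bv q\cdot\bv b}\,\Gamma_1(\bv b-\bv x)\,e^{-\chi_0(\bv b)}\Big|^2 ,
\end{equation}
where $G>0$ is proportional to the triple-pomeron vertex. To recover the series of Ref.~\cite{ADS}, expand the five exponentials. The expansion converges absolutely, and each term is a Gaussian integral on a graph with four nodes and five links. Its determinant is the sum over the eight spanning trees, which is the polynomial $\det F$ of that paper. The coefficient of $-q^2/\det F$ in the exponent is the sum over the eight two-tree forests separating the two copies of $\bv b$, which is the second polynomial there.

By Parseval's identity, $d\sigma/dy=\int d^2b\,P(y,b)$ with
\begin{equation}\label{P}
P(y,b)=G\,e^{-2\chi_0(\bv b)}\int d^2w\,\Gamma_1^2(\bv w)\,\Gamma_2(\bv b-\bv w).
\end{equation}
For $\eta=1$ this is also the form used in Refs.~\cite{MS,KP}. The quantity $P(b)=\int_0^Y P(y,b)\,dy$ is the probability of dissociation at impact parameter $b$.

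We use the abbreviations
\[
\kappa=\sqrt{\Delta/\alpha'},\qquad v=2\sqrt{\alpha'\Delta},\qquad
\Lambda=\lambda_1+\lambda_2=\lambda_0+2R_\pi^2,\qquad \mu=\lambda_1\lambda_2/\Lambda ,
\]
\[
g=4\pi G\,\frac{\beta_1\beta_2}{\beta_0}\,e^{2R_\pi^2\kappa^2}.
\]
Throughout, $Y$ is large, and $C,c$ are positive constants independent of $Y$ and $G$. The sign $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between two positive constants.

\paragraph{A uniform bound.}
Put $z=\chi_0(\bv b)$ and $u=\chi_1(\bv w)$, so that $d^2b=4\pi\lambda_0\,dz/z$ after integration over the angle. Completing the square gives
\begin{equation}\label{prod}
\chi_1(\bv w)\chi_2(\bv b-\bv w)=\mu^{1-\eta}N\,p(\bv w),\qquad
p(\bv w)=\frac{e^{-|\bv w-\bv m|^2/4\mu}}{4\pi\mu},\qquad \bv m=\frac{\lambda_1}{\Lambda}\bv b,
\end{equation}
\begin{equation}\label{N}
N=4\pi\frac{\beta_1\beta_2}{\beta_0}\Big(\frac{\lambda_0}{\Lambda}\Big)^{\eta}z\,
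\exp\frac{R_\pi^2b^2}{2\lambda_0\Lambda}.
\end{equation}
Since $b^2/4\lambda_0=\Delta Y+\ln(\beta_0\lambda_0^{-\eta}/z)$, we have $GN\to gz$ at fixed $z$. For all $b$,
\begin{equation}\label{Nb}
N\le Cz^{1-2R_\pi^2/\Lambda}\le C(z+\sqrt z).
\end{equation}
Equation (\ref{P}) becomes
\begin{equation}\label{P2}
P(y,b)=G\mu^{1-\eta}Ne^{-2z}\int d^2w\,p(\bv w)\,\frac{(1-e^{-u})^2}{u}\,\frac{\Gamma_2}{\chi_2}.
\end{equation}

The function $p$ is a probability density. Under it, $u$ is distributed as $\psi(u)\,du/u$ on $0<u\le\chi_1(0)$, where
\begin{equation}\label{psi}
\psi=\frac{\lambda_1}{\mu}\,e^{-(w-m)^2/4\mu}\,e^{-\zeta}I_0(\zeta),\qquad \zeta=\frac{wm}{2\mu}.
\end{equation}
At fixed $u$, the angle $\theta$ between $\bv w$ and $\bv b$ has density proportional to $e^{\zeta\cos\theta}$.

From $1-\cos\theta\ge2\theta^2/\pi^2$ we get $e^{-\zeta}I_0(\zeta)\le\sqrt{\pi/8\zeta}$, which we use when $w\ge m/2$. When $w<m/2$ we use $e^{-\zeta}I_0(\zeta)\le1$ and $e^{-m^2/16\mu}\le2\sqrt\mu/m$. In both cases
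\begin{equation}\label{psib}
\psi\le\frac{2\lambda_1}{m\sqrt\mu}=\frac{2\Lambda}{b\sqrt\mu}.
\end{equation}
We also need the integral
\begin{equation}\label{int}
\int_0^\infty\frac{du}{u^2}(1-e^{-u})(1-e^{-\tau u})=(1+\tau)\ln(1+\tau)-\tau\ln\tau ,
\end{equation}
which follows by differentiating in $\tau$.

For $b\ge vY/2$, Eqs.~(\ref{psib}) and (\ref{int}), with $\Gamma_2\le\chi_2$, bound the integral in (\ref{P2}) by $C/\sqrt\mu$. For $b<vY/2$ that integral is at most $1$, while $z\ge e^{\Delta Y/2}$, so that $e^{-z/2}\le C/\sqrt\mu$. Hence, for all $b$ and $0\le y\le Y$,
\begin{equation}\label{U}
P(y,b)\le CG\,\mu^{1/2-\eta}\,N\,e^{-3z/2}.
\end{equation}

\paragraph{Large gap and large mass.}
Let $Y\to\infty$ along any sequence with $y_1,y_2\ge\sqrt Y$. At fixed $z$ and $u$,
\[
b=vY+O(\ln Y),\qquad w=vy_1+O(\ln Y),\qquad m=vy_1+O(\ln Y),\qquad \mu\ge c\sqrt Y .
\]
Therefore $(w-m)^2/\mu\to0$ and $\zeta\to\infty$, and both $w/2\lambda_1$ and $b/2\lambda_0$ tend to $\kappa$. The angle $\theta$ concentrates at zero, and $e^{-\zeta}I_0(\zeta)\simeq(2\pi\zeta)^{-1/2}$ gives
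\begin{equation}\label{lim}
\sqrt\mu\,\psi(u)\to\frac1{2\sqrt\pi\,\kappa}.
\end{equation}
By (\ref{prod}), $\chi_2\le N\mu^{-\eta}/4\pi u\to0$, so $\Gamma_2/\chi_2\to1$ uniformly in $\theta$. Dominated convergence in (\ref{P2}), justified by (\ref{psib}), now gives at fixed $z$
\begin{equation}\label{Plim}
P(y,b)\simeq\frac{g\ln2}{\sqrt\pi\,\kappa}\,\mu^{1/2-\eta}\,z\,e^{-2z}.
\end{equation}

To find the distribution of $\bv q$, take the Fourier transform of (\ref{model}) at a fixed vector $\bv d$:
\begin{align}
F(\bv d)&=\int d^2q\,e^{-i\bv q\cdot\bv d}\frac{d\sigma}{dy\,d^2q}\nonumber\\
&=G\mu^{1-\eta}\int d^2b\,N e^{-z-\chi_0(\bv b+\bv d)}
\int d^2w\,p(\bv w)\,\frac{\Gamma_1(\bv w)\Gamma_1(\bv w+\bv d)}{u}\,\frac{\Gamma_2}{\chi_2}.\label{F}
\end{align}
Put $\bv n=\bv b/b$. At fixed $z,u$ and as $\theta\to0$, both $\chi_0(\bv b+\bv d)/z$ and $\chi_1(\bv w+\bv d)/u$ tend to $\tau=e^{-\kappa\bv n\cdot\bv d}$.

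The limit may be taken under the integrals. For $u\le1$ we have
\[
\frac{w}{2\lambda_1}=\Big[\frac{\ln(\chi_1(0)/u)}{\lambda_1}\Big]^{1/2}\le C+C\sqrt{\ln(1/u)} ,
\]
so $\chi_1(\bv w+\bv d)\le ue^{wd/2\lambda_1}\le C\sqrt u$. In the region $b\ge vY/2$, Eqs.~(\ref{Nb}) and (\ref{psib}) then bound the integrand of $F/(GY\mu^{1/2-\eta})$ by
\[
C(z+\sqrt z)\,e^{-z}\min(\sqrt u,1/u),
\]
which is integrable against $dz\,du/zu$. The region $b<vY/2$ contributes less than any power of $1/Y$.

Using (\ref{lim}), (\ref{int}) and $\int_0^\infty e^{-(1+\tau)z}dz=1/(1+\tau)$, we obtain
\begin{equation}\label{Flim}
\frac{F(\bv d)}{Y\mu^{1/2-\eta}}\to\frac{2\sqrt\pi\,g\alpha'}{\kappa}\,\big\langle S(\kappa\,\bv n\cdot\bv d)\big\rangle_{\bv n},\qquad
S(\omega)=\ln(1+e^{-\omega})+\frac{\omega}{1+e^{\omega}} .
\end{equation}
The brackets denote the average over directions.

The function $S$ is even, vanishes at infinity, and satisfies $S'(\omega)=-\omega/[4\cosh^2(\omega/2)]$. The Fourier transform of $1/[4\cosh^2(\omega/2)]$ is $\pi\nu/\sinh\pi\nu$. Hence that of $S$ is $-\nu^{-1}\partial_\nu(\pi\nu/\sinh\pi\nu)$, and
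\begin{equation}\label{phi}
S(\omega)=\int_0^\infty d\nu\,\varphi(\nu)\cos\nu\omega,\qquad
\varphi(\nu)=\frac{\pi\nu\coth\pi\nu-1}{\nu\sinh\pi\nu}.
\end{equation}
In particular $\int_0^\infty\varphi\,d\nu=S(0)=\ln2$. The average in (\ref{Flim}) equals $\int_0^\infty J_0(\kappa\nu d)\varphi(\nu)\,d\nu$. This is the Fourier transform of an isotropic distribution in which $q/\kappa$ has density $\varphi$. By L\'evy's continuity theorem, the normalized cross section in any fixed interval of $q$ converges to the corresponding integral of $\varphi/\ln2$.

\paragraph{Fixed $\xi$.}
Now keep $y_1=\ln(1/\xi)$ fixed. In (\ref{model}) put $\bv b=\bv x+\bv w$, $\epsilon=\chi_2(\bv x)$ and $\bv n=\bv x/x$. At fixed $\epsilon$ and $\bv w$ we have $x/2\lambda_2\to\kappa$, and
\[
\chi_0(\bv x+\bv w)\to\epsilon E\,e^{-\kappa\bv n\cdot\bv w},\qquad
E=\frac{\beta_0}{\beta_2}\,e^{2\Delta y_1+\kappa^2(R_a^2-R_\pi^2)} .
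\]
Write the squared modulus as an integral over $\bv w$ and $\bv w'$. For $\epsilon\le1$ use $\Gamma_2\le\epsilon$. For $\epsilon>1$ we have $x\le CY$, and thus $\chi_0(\bv x+\bv w)\ge\epsilon\,e^{-C(1+w^2)}$. These bounds give a majorant whose integral over $d\epsilon/\epsilon$ is at most $C(1+w^2)\Gamma_1(\bv w)\Gamma_1(\bv w')$, and this is integrable in $\bv w,\bv w'$.

We may therefore pass to the limit and use
\[
\int_0^\infty\frac{d\epsilon}{\epsilon}(1-e^{-\epsilon})e^{-\epsilon X}=\ln(1+1/X).
\]
The result is $Y^{-1}d\sigma/dy\,dt\to G\alpha'\Phi(\xi,t)$, where
\begin{equation}\label{Phi}
\Phi=\int d^2w\,d^2w'\,J_0(q|\bv w-\bv w'|)\,\Gamma_1(\bv w)\Gamma_1(\bv w')
\ln\Big[1+\frac{1}{E\,(e^{-\kappa w_\parallel}+e^{-\kappa w'_\parallel})}\Big].
\end{equation}
Here $w_\parallel$ is the component along any fixed axis. The function $\Phi$ is non-negative, continuous in $t$, and positive at $t=0$.

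\paragraph{Results.}

\emph{(i) The $t$-distribution.} Uniformly in $\sqrt Y\le y\le Y-\sqrt Y$, and for any fixed $0\le\nu_1<\nu_2\le\infty$,
\begin{equation}\label{R1}
\int\limits_{\nu_1<\sqrt{\alpha'|t|/\Delta}<\nu_2}\!\!dt\,\frac{d\sigma}{dy\,dt}
\simeq\frac{2\sqrt\pi\,g\alpha'}{\kappa}\,Y\mu^{1/2-\eta}
\int_{\nu_1}^{\nu_2}\frac{\pi\nu\coth\pi\nu-1}{\nu\sinh\pi\nu}\,d\nu .
\end{equation}
Uniformity holds because the sequence used above was arbitrary.

The shape depends on no coupling or radius, and not on $\eta$. A flux $K(s)\xi^{1-2\alpha(t)}$ would make the cone shrink as $1/y_1$, so no choice of $K(s)$ reproduces (\ref{R1}). Since $\int\nu^2\varphi\,d\nu=-S''(0)=1/4$, the limiting distribution has mean $|t|$ equal to $\Delta/(4\alpha'\ln2)$. For the trajectory fitted in Ref.~\cite{ADS} this is $0.21$~GeV$^2$.

\emph{(ii) The flux factor.} Let $\eta=1$, and define $K$ as the ratio of (\ref{model}) to its Born term $16\pi^2G\beta_1^2\beta_2\,e^{\Delta(Y+y_1)+2\lambda_1t}$. At fixed $\xi$ and $t$,
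\begin{equation}\label{R2}
\lim_{s\to\infty}\frac{s^{\Delta}}{\ln s}\,K(s,\xi,t)
=\frac{\alpha'\,\xi^{\Delta}e^{-2\lambda_1t}}{16\pi^2\beta_1^2\beta_2}\,\Phi(\xi,t).
\end{equation}
The factor $\ln s$ is the familiar area of the peripheral ring. Equation (\ref{Phi}) supplies its coefficient.

\emph{(iii) The integrated cross section and the profile.} Let $\eta=1$. Then $\int_0^Y\mu^{-1/2}dy\simeq\pi\sqrt{Y/\alpha'}$, and the two end intervals of length $\sqrt Y$ contribute only $O(Y^{1/4})$ to this integral. By (\ref{U}) and (\ref{Nb}) they are negligible in the cross section too. Equations (\ref{R1}) and (\ref{Plim}) give
\begin{equation}\label{R3}
\sigma_{SD}\simeq2\pi^{3/2}\ln2\;\frac{g\alpha'}{\sqrt\Delta}\,Y^{3/2},\qquad
P(b)\simeq g\ln2\,\sqrt{\frac{\pi Y}{\Delta}}\;\chi_0e^{-2\chi_0},
\end{equation}
the second relation at fixed $\chi_0(b)$.

The probability $P(b)$ thus exceeds one at the edge of the disk, whatever the parameters. The condition $\sigma_{SD}/\sigma_{tot}\to0$ used in Ref.~\cite{MS} misses this, because the edge is a vanishing fraction of the disk.

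The Pumplin bound \cite{Pumplin} states that the elastic and diffractive probabilities together do not exceed the imaginary elastic amplitude. Here that amplitude is $\Gamma_0/c_ac_h$, and elastic scattering with low-mass diffraction takes up $\Gamma_0^2/c_ac_h$. The room left is $\Gamma_0(1-\Gamma_0)/c_ac_h$. Its integral over $\bv b$ is $O(Y)$, so the bound fails in integrated form as well.

\emph{(iv) The damping required by unitarity.} At fixed $\chi_0(b)$,
\begin{equation}\label{R4a}
P(b)\asymp G\,Y^{3/2-\eta}\quad(1\le\eta<3/2),\qquad P(b)\asymp G\ln Y\quad(\eta=3/2).
\end{equation}
For $\eta>3/2$ we have $P(b)\le CG$ for all $b$, and $\sigma_{SD}\asymp GY$. If in addition $3R_\pi^2\le R_a^2$, as in the fit of Ref.~\cite{ADS}, then
\begin{equation}\label{R4b}
P(b)\le CG\,\Gamma_0(1-\Gamma_0)\qquad\text{for all } b .
\end{equation}
Single diffraction then obeys the Pumplin bound at every impact parameter and all large $Y$, provided $G$ is small enough.

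To prove (iv), note that $\mu\asymp1+\min(y_1,y_2)$. Integrating (\ref{U}) over all $y$, and (\ref{Plim}) over $y_1,y_2\ge\sqrt Y$, gives (\ref{R4a}). For $\eta>3/2$ the integral $\int\mu^{1/2-\eta}dy$ is bounded, so $P(b)\le CGNe^{-3z/2}$. With (\ref{Nb}) this gives $P(b)\le CG$ and $\sigma_{SD}\le CGY$. The lower bound on $\sigma_{SD}$ follows from (\ref{Phi}) and Fatou's lemma.

For (\ref{R4b}), first let $b\le4\kappa\lambda_0$. Then $N\le Cz$ by (\ref{N}), and $ze^{-3z/2}\le Ce^{-z}(1-e^{-z})$, as required.

For $b>4\kappa\lambda_0$, replace $\Gamma_j$ by $\chi_j$ in (\ref{P}). The resulting Gaussian convolution has width parameter $\lambda_2+\lambda_1/2$, which is at most $\lambda_0-\alpha'y_1/2$ when $3R_\pi^2\le R_a^2$. Its prefactor is at most $C\lambda_1^{1-2\eta}\lambda_2^{-\eta}\le C\lambda_0^{-\eta}$. Hence
\[
P(y,b)\le CG\,z\exp\Big(\Delta y_1-\frac{\alpha'y_1b^2}{8\lambda_0^2}\Big)\le CG\,z\,e^{-\Delta y_1}.
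\]
Here $z\le1$, so integration over $y_1$ completes the proof.

The damping $\eta>1$ is an input, and we have not derived it from diagrams. A natural candidate is $\eta=2$, which reproduces the logarithmic delay of a Fisher--KPP front in the plane \cite{Gartner}. Such fronts were connected with reggeon field theory in Ref.~\cite{Peschanski}. For $\eta=2$, Eq.~(\ref{R1}) has the gap spectrum $[Y/y_1y_2]^{3/2}$ that Mueller and Munier \cite{MM} found for deep inelastic diffraction.

\section{Chain model with general vertices}

One might hope to cure the violation by changing the multi-pomeron vertices or adding more screening factors. We test this on a chain with $V\ge1$ vertices.

The chain has $k=V+1$ links. Its nodes have rapidities $0=Y_0<Y_1<\dots<Y_k=Y$ and transverse positions $\bv x_0=0,\bv x_1,\dots,\bv x_k=\bv b$. The links are alternately showers and gaps, and either kind may come first. We require $Y_j-Y_{j-1}\ge\gamma Y$ with fixed $0<\gamma<1/k$. In this section constants may also depend on $V$, $\gamma$ and the vertex couplings.

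To each pair $i<j$ assign an eikonal $\chi_{ij}$ of the form (\ref{chi}), with rapidity $Y_j-Y_i$, argument $\bv x_j-\bv x_i$, and its own coupling and radius. Write
\[
P_V(b)=\int\prod_{j=1}^V dY_j\,d^2x_j\;D,\qquad \sigma_V=\int d^2b\,P_V(b).
\]
With every link eikonalized and every other pair screened, the density is
\begin{equation}\label{Deik}
D=G_V\prod_{\rm showers}\Gamma\;\prod_{\rm gaps}\Gamma^2\;\prod_{j-i\ge2}e^{-2\chi_{ij}} .
\end{equation}
For $V=1$ this is (\ref{P}). The shower--gap--shower chain is the pomeron part of the double diffraction formula of Ref.~\cite{KP}.

For the lower bound we assume much less than (\ref{Deik}). We require $D\ge0$ and, for some $c,\delta>0$,
\begin{equation}\label{H}
D\ge c\prod_{\rm showers}\chi\;\prod_{\rm gaps}\chi^2
\qquad\text{when all }\chi_{ij}\le\delta\text{ and all }|\bv x_j|\le2vY .
\end{equation}
This says only that the Born diagram dominates where every eikonal is small. It holds for eikonal, quasi-eikonal and $U$-matrix resummations. It also holds for Good--Walker models with finitely many channels, since in this region a change of radii multiplies each eikonal by a factor bounded above and below.

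Put $\bv n=\bv b/b$, $L=\eta\ln Y$ and
\[
\bv x_j=(vY_j+l_j)\,\bv n+r_j\,\bv n_\perp,\qquad l_0=r_0=r_k=0,\qquad
\bv e_{ij}=(l_j-l_i,\;r_j-r_i).
\]
Expanding the square in (\ref{chi}) gives, uniformly in the positions,
\begin{equation}\label{star}
\ln\chi_{ij}=-L-\kappa(l_j-l_i)-\frac{e_{ij}^2}{4\lambda_{ij}}+O\Big(1+\frac{e_{ij}}{Y}\Big),
\qquad\lambda_{ij}\asymp Y .
\end{equation}
Every vertex is an end of exactly one gap. Set $\vartheta_j=0$ if it is the end with lower rapidity, and $\vartheta_j=1$ otherwise. Also set $\vartheta_0=0$ and $\vartheta_k=1$. Then $\vartheta_j-\vartheta_{j-1}=1$ on every gap.

\paragraph{Lower bound.}
For a constant $A$, consider the region
\[
0\le\kappa l_j+L\vartheta_j-jA\le1\quad(1\le j\le k),\qquad |r_j|\le\sqrt Y\quad(1\le j\le V).
\]
In it, (\ref{star}) gives
\[
\ln\chi_{ij}=-L\,(1-\vartheta_j+\vartheta_i)-(j-i)A+O(1),
\]
where the last term is bounded independently of $A$ once $Y$ is large enough. Since $1-\vartheta_j+\vartheta_i\ge0$, we can fix $A$ so that all $\chi_{ij}\le\delta$.

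The gap eikonals are then of order one. The sum of $1-\vartheta_j+\vartheta_{j-1}$ over all links is $k-1=V$, and the gaps contribute nothing to it. The product of the shower eikonals is therefore of order $Y^{-\eta V}$, and (\ref{H}) gives $D\ge cY^{-\eta V}$.

Each vertex ranges over an area of order $\sqrt Y$, and the rapidities range over a volume of order $Y^V$. The vector $\bv b$ ranges over a ring of area of order $Y$. Thus
\begin{equation}\label{low}
P_V(b)\ge c\,Y^{V(3/2-\eta)}\ \text{ on this ring},\qquad \sigma_V\ge c\,Y^{1+V(3/2-\eta)} .
\end{equation}

\paragraph{Upper bound for the density (\ref{Deik}).}
Put $H=\kappa l_k+L$ and $Q=Y^{-1}\sum_j e_{j-1,j}^2$. Summing (\ref{star}) over the links gives
\[
\prod_{\rm links}\chi\le CY^{-\eta V}e^{-H-cQ}.
\]
Suppose $H<0$. Since $b\ge0$, we have $|H|+L=\kappa|l_k|\le2\Delta Y$. Therefore
\[
\frac{l_k^2}{4\lambda_{0k}}\le\frac{(|H|+L)^2}{4\Delta Y}\le\frac34|H|+1 ,
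\]
and (\ref{star}) gives $\chi_{0k}\ge ce^{|H|/4}$. For either sign of $H$ it follows that $e^{-H}e^{-\chi_{0k}}\le Ce^{-|H|}$.

Now use $\Gamma\le\chi$ on showers, $\Gamma^2\le\chi e^{-|\ln\chi|}$ on gaps, and $e^{-\chi}\le\min(1,1/\chi)$ for the remaining screening factors. We obtain
\begin{equation}\label{DU}
D\le CY^{-\eta V}e^{-cU},\qquad
U=\max\Big\{|H|,\;Q,\;\max_{\rm gaps}|\ln\chi|,\;\max_{j-i\ge2}\ln\chi_{ij}\Big\}.
\end{equation}

It remains to bound the volume of the set $U\le m$, for integers $m\ge1$. On this set $|r_j|\le C\sqrt{mY}$ and $\ln\chi_{ij}=-L-\kappa(l_j-l_i)+O(m)$. For a gap $(i,i+1)$ this gives $\kappa(l_{i+1}-l_i)=-L+O(m)$.

Each of the pairs $(0,i+1)$ and $(i,k)$ is either screened or is the gap itself, so its $\ln\chi$ is at most $m$. The first pair gives $\kappa l_i\ge-Cm$. The second, together with $|H|\le m$, gives $\kappa l_i\le Cm$. Hence $\kappa l_j=-L\vartheta_j+O(m)$ at every node.

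At fixed rapidities the set therefore has volume at most $Cm^2Y\,(m^{3/2}Y^{1/2})^V$. The sum over $m$ with the weight in (\ref{DU}) converges. Integrating over the rapidities gives $\sigma_V\le CY^{1+V(3/2-\eta)}$.

\paragraph{Results.}
Every density satisfying (\ref{H}) obeys (\ref{low}). For the fully screened chain the exponent is exact:
\begin{equation}\label{chain}
\sigma_V\asymp(\ln s)^{1+V(3/2-\eta)} .
\end{equation}
For the Regge pole, $\eta=1$, this has three consequences.
\begin{enumerate}
\item For $V=1$ the diffraction probability grows at least as $\sqrt{\ln s}$. No choice of vertices satisfying (\ref{H}) is unitary.
\item For $V=2$ the cross section is at least of order $\ln^2s$. In the model of Ref.~\cite{KP}, double diffraction thus remains at least a fixed fraction of $\sigma_{tot}\asymp\ln^2s$, whereas the Pumplin bound leaves room for only $O(\ln s)$.
\item For $V\ge3$ the cross section grows at least as $\ln^{5/2}s$. It exceeds both $\sigma_{tot}$ and the Froissart bound.
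\end{enumerate}
Counting one event several times cannot explain these violations, since an event contains at most $1/\gamma$ gaps of the required size.

The mechanism is visible in the proof. Each vertex produces the deficit $L/\kappa$ in the sum of the disk radii noted in Ref.~\cite{KMR}. A shower can bridge this deficit at the cost of a factor $Y^{-\eta}$, while the position of the vertex supplies a factor $Y^{3/2}$. The violation comes from configurations in which all eikonals are small, and non-enhanced absorption leaves these almost unchanged.

These statements are asymptotic and assume Gaussian vertices and a linear trajectory. They do not contradict the fits of Refs.~\cite{ADS,KP} at collider energies. Sufficiency of $\eta>3/2$ is proved only for single diffraction. Schemes with enhanced diagrams \cite{enh} modify the pomeron itself and need not satisfy (\ref{H}). Our results show that, with a non-zero triple-pomeron vertex, some modification beyond the class (\ref{H}) at $\eta=1$ is necessary.

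\end{document}
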